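\documentclass{ptptex}
\usepackage{amsmath}

\title{Crossover slope and critical end point in NJL models\\ with multi-quark interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\inst{}

\abst{The ratio $\mu_B/T$ at the critical end point of the $SU(3)$ flavor NJL model is bounded from below in terms of the slope of the chiral crossover, with explicit constants independent of the four, six, eight and higher quark scalar couplings. The relation becomes an exact criterion for degenerate flavors, and its scaling form extends to the Polyakov-NJL model.}

\begin{document}
\maketitle

Heavy ion beam energy scans are searching for a critical end point (CEP) of QCD, and the room left for it at small baryon chemical potential $\mu_B=3\mu$ keeps shrinking. Lattice QCD (LQCD) finds at $\mu_B=0$ a crossover at $158.0(6)$ MeV with a width of $15(1)$ MeV \cite{Borsanyi:2020}, and disfavors a CEP below $\mu_B=450$ MeV \cite{Borsanyi:2025}. Functional methods point to $\mu_B/T\approx5$--$6$ \cite{Fischer:2026}. This note determines how close to the temperature axis scalar multi-quark forces can bring the CEP once the slope of the crossover is given.

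With $4q$ and 't Hooft vertices only, the three flavor NJL model has its CEP at $\mu_B/T\approx20$ \cite{Fukushima:2008}. Blin, Moreira, Osipov and Hiller \cite{Blin:2011,Hiller:2010} found numerically that the OZI violating $8q$ coupling $g_1$ \cite{Osipov:2006} can lower this ratio to about 2, and that it also sharpens the crossover. Other numerical studies treat the Polyakov-NJL (PNJL) model \cite{Kashiwa:2008,Bhattacharyya:2010}, fits to LQCD \cite{Hiller:2012}, mass dependent vertices \cite{Pereira:2020} and scalar-vector terms \cite{Sun:2020,Liu:2026}, each for selected couplings. The idea of reaching finite density along contours of constant condensate \cite{Borsanyi:2020} or entropy \cite{Shah:2024} comes from analyses of LQCD data. There the contours must be extrapolated, and the quadratic truncation is unreliable in the NJL model \cite{Marczenko:2025,Shah:2026}. Here we use contours of constant constituent masses, which are known exactly and contain no coupling.

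In the isospin limit the mean field potential for $M=(M_l,M_s)$, $M_f\ge0$, is
\begin{equation}
\Omega=V(M)-\sum_{f=l,s}\gamma_fT\int_0^\infty k^2dk\,
\ln\left(1+2c_fe^{-E_f/T}+e^{-2E_f/T}\right),
\label{omega}
\end{equation}
with $E_f^2=k^2+M_f^2$, $c_f=\cosh(\mu_f/T)$ and $\gamma_l=2\gamma_s=2N_c/\pi^2$. All scalar vertices, the current masses and the regularized Dirac sea are contained in $V$. We allow it to be any smooth function, independent of $T$ and $\mu_f$, that tends to $+\infty$ at large $M$. The convergent medium integral is not regulated, which is one of the two prescriptions of Ref.~\citen{Hiller:2010}. An equilibrium is a global minimum of $\Omega$, and a CEP is an equilibrium with a singular Hessian $H$. We measure the slope of a crossover by
\begin{equation}
S_f=-\frac{d\ln M_f}{d\ln T}\qquad\mbox{at fixed }c_l,\ c_s .
\end{equation}

For a common chemical potential $\mu=rT$ the following statements will be proved.

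(i) Let $M$ be an equilibrium at $(T,\mu)$, with $0<M_l\le M_s$ and $0<r\le\pi$. Then $M$ is also the unique equilibrium, and is not critical, at a reference point with temperature $T_0$, $\mu_l=0$ and $\mu_s=i\theta T_0$. The values of $T_0$ and $\theta$ depend only on $M,T,\mu$, and
\begin{equation}
T<T_0<T\sqrt{1+3r^2/\pi^2},\qquad 0\le\theta<\pi/2 .
\label{window}
\end{equation}

(ii) If this $M$ is a CEP and the flavor mixing is attractive there, $\partial_l\partial_sV\le0$, then at the reference point
\begin{equation}
S_l>\frac1{(\cosh r)^{4/27}-1}\qquad\mbox{or}\qquad
S_s>\frac1{\sqrt{1+3r^2/\pi^2}-1}.
\label{main}
\end{equation}
In particular, a CEP at $\mu_B/T\le2$ requires $S_l>32$ or $S_s>15$.

(iii) Suppose there is a single mass (two or three degenerate flavors), with $V'(0)<0$ and a crossover at $\mu=0$. Then neither $\theta$ nor the restriction $r\le\pi$ is needed. There is one threshold $r_E\le\infty$ such that every ray $\mu/T<r_E$ is a crossover and every ray $\mu/T>r_E$ meets a first order transition. It is given exactly by the $\mu=0$ curve $M(T)$ through Eq.~(\ref{exact}) below. If $S_{\max}$ is the largest slope of that curve, then
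\begin{equation}
\cosh r_E\ge\left(1+1/S_{\max}\right)^{27/4}.
\label{one}
\end{equation}

(iv) For general $V$ the exponent $27/4$ cannot be raised to 9, and (ii) has no analogue that uses only $\theta=0$.

(v) With a dynamical Polyakov loop and a Pauli-Villars regulated medium, the scaling law $\max_f|S_f|\ge C/r^2$ holds at small $r$, under the conditions listed with its proof. The constant $C>0$ is independent of all multi-quark couplings.

\medskip
The mixing condition in (ii) is met by the $8q$ model. Its stationary phase equations \cite{Hiller:2010} for $h_f=2\langle\bar q_fq_f\rangle$ read $m_f-M_f=\partial U/\partial h_f$, where
\[
U=\frac G2h^2+\frac\kappa{16}h_uh_dh_s+\frac{g_1}{16}(h^2)^2+\frac{g_2}8\sum_{u,d,s}h_f^4,
\qquad h^2=\sum_{u,d,s}h_f^2 .
\]
The Hessian of the cubic term is traceless, so its norm is at most $|\kappa||h|/(8\sqrt3)$. Hence $U''$ is positive definite if $G>0$ and $G[g_1+6\min(g_2,0)]>\kappa^2/192$. Both parameter sets of Ref.~\citen{Hiller:2010} satisfy this. Up to flavor diagonal terms $dV=-\frac12\sum h_fdM_f$. Restricting $U$ to $h_u=h_d=h_l$ then gives
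\[
\partial_l\partial_sV=-h_l\left(\kappa/8+g_1h_s\right)/\det U'' ,
\]
which is negative for $\kappa<0$, $g_1\ge0$ and negative condensates.

The proofs use the sum of the quark and antiquark occupation numbers,
\begin{equation}
n(u,c)=\frac{c+e^{-u}}{c+\cosh u}=1-\frac{\sinh u}{c+\cosh u},\qquad u=\frac ET ,
\label{occ}
\end{equation}
which increases with $T$ and with $c$ for $c\ge0$. With $k=\sqrt{E^2-M^2}$ define
\begin{equation}
J(M;T,c)=\int_M^\infty k\,n\,dE,\qquad
I=-M\partial_MJ=M^2\int_M^\infty\frac nk\,dE,\qquad A=2J+I .
\end{equation}
Dimensional analysis gives $T\partial_TJ=A$ at fixed $c$. The gap equations and the Hessian are
\begin{equation}
\partial_fV+\gamma_fM_fJ_f=0,\qquad
H_{fg}=\partial_f\partial_gV+\delta_{fg}\gamma_f(J_f-I_f).
\label{gap}
\end{equation}

We first compare two media, $(T,c)$ and $(T_0,c_0)$, with $t=T_0/T>1$ and $c,c_0\ge0$. Let $\delta$ denote the value in the hotter medium minus the value in the colder one. Suppose that $\delta J(M)=0$ for some $M>0$, and that
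\begin{equation}
c_0\ge1\qquad\mbox{or}\qquad t(1+c_0)<1+c .
\label{cond}
\end{equation}
We claim that
\begin{equation}
\delta I(M)<0,\qquad (M'-M)\,\delta J(M')>0\quad\mbox{for all }M'\ge0,\ M'\ne M .
\label{cross}
\end{equation}
The argument is of the variation diminishing type \cite{Karlin}. By (\ref{occ}), with $y=E/T_0$, the difference $\delta n$ has the sign of
\[
c_0\sinh ty+\sinh(t-1)y-c\sinh y=\sum_{j\ \rm odd}\frac{a_jy^j}{j!},
\qquad a_j=c_0t^j+(t-1)^j-c .
\]
The sequence $a_j$ is convex in $j$. In the first case of (\ref{cond}) one has $a_3-a_1=t(t-1)[c_0(t+1)+t-2]>0$, and in the second $a_1<0$. In either case all negative coefficients precede all positive ones. Both signs occur, since $\delta J(M)=0$. Dividing the series by an intermediate power of $y$ therefore gives a strictly increasing function. So $\delta n$ changes sign exactly once, from negative to positive, at some $E_*>M$.

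For any function $\psi(E)$ we have
\[
\int_M^\infty\psi\,k\,\delta n\,dE=\int_M^\infty[\psi(E)-\psi(E_*)]\,k\,\delta n\,dE ,
\]
which is positive for increasing and negative for decreasing nonconstant $\psi$. The choice $\psi=M^2/k^2$ gives $\delta I<0$. Next take $\psi=\sqrt{E^2-M'^2}/k$, set to zero for $E<M'$. It increases if $M'>M$ and decreases if $M'<M$. In the latter case the remaining interval $M'<E<M$ also contributes negatively to $\delta J(M')$. This proves (\ref{cross}).

To obtain (i), put $c=\cosh r$ and define the reference point by
\begin{equation}
J(M_l;T_0,1)=J(M_l;T,c),\qquad J(M_s;T_0,\cos\theta)=J(M_s;T,c).
\label{match}
\end{equation}
The first equation has a unique root, and $T_0>T$. Since $J(0;T,c)=\pi^2T^2/6+\mu^2/2$, Eq.~(\ref{cross}) at $M'=0$ gives the upper bound on $T_0$ in (\ref{window}). In particular $t<2$. The identity $n(u,0)=n(2u,1)$ and Eq.~(\ref{cross}) at $M'=M_s$ now give
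\[
J(M_s;T_0,0)=J(M_s;T_0/2,1)<J(M_s;T,c)\le J(M_s;T_0,1).
\]
Thus the second equation has a unique root $\theta\in[0,\pi/2)$, and $\theta=0$ exactly when $M_s=M_l$. Condition (\ref{cond}) holds for the strange quark too, because
\[
t(1+\cos\theta)<2+3r^2/\pi^2<1+\cosh r .
\]

The potential $V$ cancels in $\delta\Omega$, and $\partial_f\,\delta\Omega(M')=\gamma_fM_f'\,\delta J_f(M_f')$. By (\ref{cross}), $M$ is the unique minimum of $\delta\Omega$. It also minimizes $\Omega$, so it is the unique minimum of $\Omega+\delta\Omega$. Marking reference values by a superscript 0, we have
\begin{equation}
H^0=H+\Delta,\qquad \Delta_{fg}=\delta_{fg}\gamma_fA_f^0(R_f-1),\qquad
R_f\equiv A_f/A_f^0>1 .
\label{hess}
\end{equation}
Since $H\ge0$, the matrix $H^0$ is positive definite, and (i) is proved.

Turning to (ii), let $v$ be a null vector of $H$. As $H\ge0$ and $H_{ls}\le0$, the vector $(|v_l|,|v_s|)$ is also null, so we may take $v_f\ge0$. Differentiating the gap equations at the reference point gives
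\begin{equation}
\sum_gH^0_{fg}M_gS_g=\gamma_fM_fA_f^0 .
\label{slope}
\end{equation}
Contracting with $v$ and using (\ref{hess}) yields the sum rule
\begin{equation}
\sum_fv_f\gamma_fM_fA_f^0\left[(R_f-1)S_f-1\right]=0 .
\end{equation}
Hence $S_f\ge1/(R_f-1)$ for at least one flavor. In view of (\ref{window}), it remains to show that
\begin{equation}
R_l<(\cosh r)^{4/27},\qquad R_s<T_0/T .
\label{ratios}
\end{equation}
We use units in which the mass of the flavor in question is 1. We also use Chebyshev's inequality: two functions that are monotonic in the same direction have nonnegative covariance in any probability measure.

For the light quark, follow the curve $J={\rm const}$ from $c=1$ to $c=\cosh r$. Put $\lambda=-\partial_E\ln n$. From (\ref{occ}),
\[
T\partial_Tn=E\lambda n,\qquad c\,\partial_cn=\frac\sigma u\,E\lambda n,\qquad
\sigma=\frac{c\sinh u}{1+c\cosh u},
\]
and $\sigma$ increases with $u$ from 0 to 1. Introduce the probability measure $d\nu=kE\lambda n\,dE/A$. Along the curve $d\ln T/d\ln c=-\int(\sigma/u)\,d\nu$ and $dA=dI$. Therefore
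\begin{equation}
Q\equiv\frac{d\ln A}{d\ln c}
=\frac{c\,\partial_cI}A-\frac{(c\,\partial_cJ)(T\partial_TI)}{A^2}
={\rm Cov}_\nu\Big(\frac\sigma u,\frac1{k^2}\Big)
\le T\,{\rm Cov}_\nu\Big(\frac1E,\frac1{k^2}\Big).
\label{Q}
\end{equation}
The last step holds because $(1-\sigma)/u$ and $1/k^2$ both decrease.

To bound this covariance we need two properties of $\lambda$. One finds
\[
T\lambda=\frac1{1+ce^u}+\frac{\sinh u}{c+\cosh u},\qquad
\partial_u(T\lambda)=\frac{1+c\cosh u}{(c+\cosh u)^2}-\frac{ce^u}{(1+ce^u)^2}.
\]
For $c\ge1$ the first term of the derivative is at least $1/(c+\cosh u)\ge1/(1+ce^u)$, which exceeds the second. So $\lambda$ increases with $E$ and stays below its limit $1/T$.

Let $\langle\cdots\rangle$ be the average with weight $n\,dE/k$, and put $\bar E=\langle E\rangle$ and $a=1+2\langle k^2\rangle$. Note that $a\ge\bar E^2$. Integration by parts gives
\begin{equation}
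\langle\lambda(E-1)\rangle=\Big\langle\frac1{E+1}\Big\rangle\ge\frac1{\bar E+1},\qquad
\langle\lambda k^2\rangle=\bar E,\qquad \langle\lambda Ek^2\rangle=a ,
\label{parts}
\end{equation}
where the inequality is Jensen's. Since $\langle\lambda E\rangle\ge\bar E\langle\lambda\rangle$ and $T\langle\lambda\rangle<1$, Eq.~(\ref{Q}) becomes
\begin{equation}
Q\le T\,\frac{a\langle\lambda\rangle-\bar E\langle\lambda E\rangle}{a^2}
<\frac{a-\bar E^2}{a^2}.
\end{equation}
Now apply Chebyshev's inequality to $\lambda$ and $E+1$ with the weight $(E-1)n\,dE/k$:
\[
\langle\lambda k^2\rangle\langle E-1\rangle\ge\langle\lambda(E-1)\rangle\langle k^2\rangle .
\]
By (\ref{parts}) this implies $\langle k^2\rangle\le\bar E(\bar E^2-1)$. With $2\bar E\le\bar E^2+1$ we get $a\le\bar E^4$. Writing $z=\sqrt a$,
\begin{equation}
Q<\frac{z-1}{z^3}\le\frac4{27},
\end{equation}
the maximum being at $z=3/2$. Integration over $\ln c$ proves the first bound in (\ref{ratios}), for every $r>0$.

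For the strange quark write $A=(2+w)J$, where $w=I/J$ is the mean of $1/k^2$ with weight $kn\,dE$. For $c\ge0$ the function
\[
\partial_c\ln n=\frac{\sinh u}{c+\cosh u}\;\frac1{c+e^{-u}}
\]
increases with $u$, so $w(T,c)$ decreases with $c$. Since $\cos\theta\le1\le\cosh r$, it follows that
\[
R_s\le\frac{2+w(T,1)}{2+w(T_0,1)} .
\]
It is thus enough to show that $T(2+w)$ increases with $T$ at $c=1$. There $T\lambda=1-n/2$, and
\begin{equation}
-T\partial_Tw=w\left(2+w-\langle\lambda E\rangle\right)
=2w-w\left(\bar E/T-w\right)+\tfrac12w\langle un\rangle .
\label{dw}
\end{equation}
We have $w=1/\langle k^2\rangle$, so $\bar E^2\le1+1/w$. Inserting $\lambda<1/T$ in the first two relations (\ref{parts}) gives $\bar E^2-1>T$ and $w<1/(T\bar E)$. Hence
\[
\frac{\bar E}T-w>\frac{\bar E^2-1}{T\bar E}>\frac1{\bar E}\ge1-\frac1{2w}.
\]
Moreover $w<u$, so the last term of (\ref{dw}) is at most $\max u^2e^{-u}<1$. Altogether $-T\partial_Tw<w+3/2$, and $T(2+w)$ is strictly increasing. This completes the proof of (\ref{ratios}) and of (ii).

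In case (iii), a crossover means that the $\mu=0$ equilibrium is unique and not critical for all $T>0$. The condition $V'(0)<0$ keeps every equilibrium mass positive. Only the first equation (\ref{match}) is needed, so (i) holds for all $r>0$ with a reference point at $\mu=0$. By (\ref{slope}), $S=\gamma A^0/H^0>0$. The $\mu=0$ curve therefore has a decreasing inverse $T_0(M)$, and by (i) the domain of this inverse contains every equilibrium mass at $T>0$.

Define $T_r(M)$ by $J(M;T_r,\cosh r)=J(M;T_0(M),1)$. On the ray $\mu=rT$ the derivative $\partial_M\Omega$ has the sign of $T-T_r(M)$. At the solution $T=T_r(M)$, Eqs.~(\ref{gap}) and (\ref{hess}) give
\begin{equation}
H=\gamma A^0\left[1+\frac1S-R(x,r)\right]=-\gamma MA\,\frac{d\ln T_r}{dM},
\qquad x=\frac M{T_0}.
\end{equation}
Here $R(x,r)=A/A^0$ is a function of the free Fermi gas alone. It increases strictly with $r$, by (\ref{cross}) with $c_0\ge1$. Set
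\begin{equation}
r_E=\inf\left\{r:\ R(x,r)\ge1+1/S\ \mbox{ at some point of the $\mu=0$ curve}\right\}.
\label{exact}
\end{equation}

For $r<r_E$ we have $H>0$ throughout and $T_r(M)$ decreases strictly, so the equilibrium is unique and smooth. For $r>r_E$ some mass $M_1$ has $H<0$ and is never an equilibrium on the ray. By (\ref{window}) the equilibrium mass lies above $M_1$ at low $T$ and below it at high $T$, so it must jump. If the infimum is attained at a mass $M_E$, then $T_{r_E}(M)$ is still nonincreasing. Hence $M_E$ is a global minimum with $H=0$, and the CEP lies at $T=T_{r_E}(M_E)$, $\mu=r_ET$. The bound (\ref{one}) follows from (\ref{ratios}) and (\ref{exact}).

For (iv), expand $n$ in powers of $e^{-u}$ in (\ref{Q}). At $c=1$ this gives
\begin{equation}
Q=\frac{B_0}{B_2}-\frac{B_1^2}{B_2^2},\qquad
B_p=\sum_{j\ge1}(-1)^{j+1}j^{2-p}K_p(jx),
\end{equation}
with $K_p$ the modified Bessel functions. At $x=4$ three terms of each alternating series suffice: $B_0=0.01059$, $B_1=0.01218$ and $B_2=0.01722$. Thus $Q=0.115>1/9$.

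Now deform the $\mu=0$ curve of any crossover model within a finite temperature range, keeping it smooth with $S>0$, so that a large maximal slope $S_{\max}$ is reached at $M/T=4$. The new curve is the equilibrium of the potential with $V'=-\gamma MJ(M;T_0(M),1)$. As $S_{\max}\to\infty$, Eq.~(\ref{exact}) gives
\[
\ln\cosh r_E\le\left[1/Q+o(1)\right]\ln(1+1/S_{\max}),\qquad 1/Q\approx8.7 .
\]
So the exponent 9 fails. For steep crossovers no universal bound on $r_E$ can exceed the one from (\ref{one}) by more than 14\%.

For the second part of (iv), take any equilibrium as in (i) with $M_l<M_s$, at arbitrarily small $r$. The gap equations determine $T_0$ and $\theta>0$ from $M$, so $M$ lies off the $\mu=0$ equilibrium curve. Add to $V$ the function
\[
\chi(M')\left[\Omega(M)+(M_l'-M_l)^4+T^2(M_s'-M_s)^2-\Omega(M')\right],
\]
with $T$ and $\mu$ frozen at the given values. Here $0\le\chi\le1$ is a smooth cutoff of radius $\epsilon$ that equals 1 near $M$. This turns $M$ into a CEP with $\partial_l\partial_sV=0$. The change is $O(\epsilon^2)$ and is supported away from the $\mu=0$ curve, which is therefore unaltered for small $\epsilon$.

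Finally we prove (v), for the PNJL potential of Ref.~\citen{Moreira:2010}. Eliminate the loops $\Phi,\bar\Phi$ through their own stationarity equations at fixed $M$. The gap equations become $\partial_fV+\Sigma_f(M;T,\mu_l,\mu_s)=0$, where $\Sigma$ depends on the Polyakov potential and the regulator but on no multi-quark coupling. Fix a compact set $\mathcal K$ of positive values of $(M_l,M_s,T)$. Assume that on $\mathcal K$, at zero density, the solution $\Phi=\bar\Phi$ is continuous and nondegenerate, that $b=T\partial_T\Sigma$ has positive components, and that $b$ and $\partial^2\Sigma/\partial\mu_s^2$ are linearly independent. None of these conditions involves $V$.

By charge conjugation, $\Sigma$ is analytic in $r^2$ for $\mu_l=\mu_s=rT$, and in $\eta=(\mu_s/T)^2$ for $\mu_l=0$. The implicit function theorem then solves
\[
\Sigma(M;T_0,0,\sqrt\eta\,T_0)=\Sigma(M;T,rT,rT)
\]
with $T_0-T$ and $\eta$ of order $r^2$, uniformly on $\mathcal K$. Thus $M$ solves the gap equations at this reference point if it does so at $(T,\mu)$. Since $V$ cancels in $\Delta=H^0-H$, we have $\Delta=O(r^2)$ uniformly in the couplings.

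Consider a CEP in $\mathcal K$ on this branch with $H_{ls}\le0$, and normalize its nonnegative null vector by $v_l+v_s=1$. Unless the reference solution is itself critical, its slopes at fixed $\eta$ obey $\sum_gH^0_{fg}M_gS_g=b_f^0$. Contracting with $v$ gives
\begin{equation}
\sum_f(\Delta v)_fM_fS_f=v\cdot b^0\ge\min_fb^0_f .
\end{equation}
For small $r$ the right side is bounded below by a positive constant. Hence $\max_f|S_f|\ge C/r^2$ for $r\le r_0$, where $C$ and $r_0$ depend only on $\mathcal K$, the Polyakov potential and the regulator. The explicit constants of (\ref{main}) are not claimed for this case.

The sharpening of the crossover seen in Refs.~\citen{Blin:2011,Hiller:2010} is therefore unavoidable when scalar vertices with attractive flavor mixing move the CEP to small $\mu_B/T$. In the model (\ref{omega}), if $S_l\le6$ and $S_s\le2$ along the crossovers with $0\le\theta<\pi/2$, then every CEP covered by (ii) has $\mu_B/T>5.1$. For orientation only, the data of Ref.~\citen{Borsanyi:2020} and the Gell-Mann--Oakes--Renner relation give a logarithmic slope of about 6 for the light condensate at the crossover, although the condensate is not proportional to the constituent mass. The results concern homogeneous mean field states. They do not cover scalar-vector vertices, which move the CEP without affecting the $\mu=0$ axis \cite{Sun:2020}.

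\end{document}
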